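# Deriving the Depolarization Envelope of Fast Collective Neutrino Flavor Oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fast collective oscillations leave a dense neutrino gas partly depolarized. Bhattacharyya and Dasgupta estimated the extent by assuming which modes are fully depolarized and expanding the rest to linear order in velocity. Later predictions rely on fits or on a quasi-linear closure. We derive both the range and the shape of depolarization from the nonlinear equations, without a closure, in two limits. One is a lepton-number distribution that is narrow in velocity, with any shape and any number of crossings. The other is a narrow, weak crossing on a broad background. The complex phase velocities of the unstable modes trace a curve in the upper half-plane. For specified classes of small seeds in a large periodic box, the time-averaged polarization vanishes under this curve, and elsewhere equals the derivative of the conformal map that flattens it. This proves that the crossings are removed, fixes the resting point of the fast flavor pendulum, and gives a closed formula for the box spectrum.

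## I. Introduction

Neutrinos in supernovae and neutron-star mergers are dense enough to refract one another. If the angular distribution of their electron lepton number (ELN) changes sign, they can exchange flavor at a rate set by the density alone [1]. No hydrodynamic simulation resolves this fast conversion, so one needs a prediction for its averaged outcome, known as *depolarization* [2].

Bhattacharyya and Dasgupta [3], hereafter BD22, estimated the resting point of the lepton-flux pendulum from a truncated multipole hierarchy. They also estimated the depolarization factor, by assuming full mixing on one side of the crossing and a linear profile on the other. They left open how to determine the range of depolarized modes and the exact envelope.

Zaizen and Nagakura [4], hereafter ZN23, proposed a step profile. Xiong et al. [5], hereafter X23, found that continuous trial profiles fit simulations better; see also Ref. [6]. Fiorillo and Raffelt developed a quasi-linear theory, first for two beams [7] and then for continuous spectra [8], hereafter FR26. It explains the removal of crossings, but it is solved numerically and omits wave–wave interactions, which can matter [9]. Exact nonlinear results are available for homogeneous systems [10] and for single waves [11], and a weakly unstable single wave behaves approximately as a pendulum [12].

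In this paper we keep all wave–wave interactions. In two limits of the inhomogeneous multi-angle problem, we show that the averaged polarization is

$$
s=\begin{cases}0&\text{under the curve of unstable phase velocities},\\ p'&\text{elsewhere},\end{cases}\tag{1}
$$

where $p$ maps the region above that curve conformally onto the half-plane. To our knowledge, this is the first exact depolarization envelope for a continuous ELN. Broad ELNs with deep crossings, such as the benchmarks of BD22 at their original width, are not covered.

We borrow several tools. Our Lax pairs are of the Zakharov–Mikhailov [13] and Maxwell–Bloch [14] types. Polynomial Lax flows are standard [15], as is the splitting of unstable spectral points by a small seed [16]. Our use of Lyapunov exponents is adapted from spectral theory [17]. For the nonlinear Schrödinger equation, a soliton condensate models the outcome of modulational instability [18], and condensates are described by a Dirichlet problem like ours [19].

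Section II defines the two limits and states the results. Section III derives the relaxation mechanism and the resting point, and Sec. IV the envelope. Section V gives explicit formulas, and Sec. VI summarizes.

## II. Framework and Methods

We consider two flavors in an axisymmetric periodic box. As in BD22, the unit Bloch vectors obey

$$
(\partial_t+v\partial_z)\mathsf S_v=\int_{-1}^1dv'\,G_{v'}(1-vv')\,\mathsf S_{v'}\times\mathsf S_v ,\tag{2}
$$

and start close to $\hat{\mathsf e}_3$. For any vector we write $S^\parallel=S_3$ and $S^\pm=S_1\pm iS_2$. Angle brackets denote a box average, and an overbar an average over the box and time. The depolarization factor is $f^{\rm D}_v=(1-\overline{S_v^\parallel})/2$.

### A. Two classes of ELNs

Let $g(u)$ be bounded and compactly supported, and continuous except for finitely many jumps. Fix $|v_0|<1$ and put $u=(v-v_0)/w$, with a small width $w$. We study

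$$
\text{class N (narrow):}\qquad G_v=g(u)/w,\qquad A=\int g\,du>0,\tag{3a}
$$

$$
\text{class W (weak):}\qquad G_v=B_v+w\,g(u),\qquad 0\le B_v\le C(v-v_0)^2 .\tag{3b}
$$

In class N the positive and negative parts of the ELN can be comparable. In class W the broad background $B_v\not\equiv0$ is fixed, and we assume that it carries a neutral wave of phase velocity $v_0$. That is, for some real $k_0\ne0$ and $c$,

$$
\chi_v=\frac1{v-v_0}+c\quad\text{solves}\quad\mathcal L\chi\equiv k_0(v-v_0)\chi+\mathcal K\chi=0,\tag{4}
$$

where $(\mathcal K\chi)_v=\int B_{v'}(1-vv')\chi_{v'}dv'$. We define

$$
\alpha=\int B\chi^2dv,\qquad\beta=\int(v-v_0)B\chi^2dv,\tag{5}
$$

and assume $\beta\ne0$.

Both assumptions hold automatically if $B$ lies on one side of $v_0$. The operator $(v-v_0)^{-1}\mathcal K$ is then invertible on the span of $1$ and $(v-v_0)^{-1}$, and symmetric for the definite weight $(v-v_0)B$. A constant is never an eigenvector, because $(\mathcal K1)_{v_0}>0$.

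### B. Reduced equations

Write $\mathsf M=\int g\,\mathsf S_u\,du$. In class N, set $\tau=(1-v_0^2)t$ and $x=(1-v_0^2)(z-v_0t)/w$. The kernel becomes $1+O(w)$, and the limiting equation is

$$
(\partial_\tau+u\partial_x)\mathsf S_u=\mathsf M\times\mathsf S_u .\tag{6}
$$

Gronwall's inequality along characteristics bounds the error by $O(w)$ on any fixed interval $|\tau|\le T$.

In class W, go to the frame rotated about $\hat{\mathsf e}_3$ by the angle $(k_0-m_1)z+(m_0-k_0v_0)t$, where $m_n=\int v^nB\,dv$. We let $w\to0$ through values for which this rotation is periodic in the box. With $\tau=-k_0wt$ and $x=-k_0w(z-v_0t)/\beta$, the limit is the Maxwell–Bloch system

$$
\partial_\tau\mathsf S_u=(u\hat{\mathsf e}_3+\mathsf q)\times\mathsf S_u,\qquad(\alpha\partial_\tau+\partial_x)\mathsf q=\mathsf M\times\hat{\mathsf e}_3 .\tag{7}
$$

Here $\mathsf q\perp\hat{\mathsf e}_3$ is the amplitude of the background wave. Smooth solutions exist for all time, since $\mathsf M$ is bounded. The sign of $\tau$ plays no role below.

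To justify Eq. (7), take a smooth solution and build an approximate solution $\tilde{\mathsf S}$ of Eq. (2). The $g$ component follows $\mathsf S_u$. For the background at $|v-v_0|>w^{3/4}$, take unit vectors near $\hat{\mathsf e}_3$ with $\tilde S_v^+=w\chi_vq^+ +w^2\phi_v$. The terms of order $w$ cancel by Eq. (4). Those of order $w^2$ cancel if

$$
i\mathcal L\phi=k_0\chi\Big(\partial_\tau+\frac{v-v_0}{\beta}\partial_x\Big)q^+-i(1-vv_0)M^+ .\tag{8}
$$

As a map from functions of size $O(|v-v_0|^{-2})$ to those of size $O(|v-v_0|^{-1})$, $\mathcal L$ is an isomorphism plus a rank-two operator. Its kernel is spanned by $\chi$. By symmetry, Eq. (8) is therefore solvable exactly when its right side integrates to zero against $B\chi$. Since $(\mathcal K\chi)_{v_0}=-k_0$, this condition is the second of Eqs. (7). The same identity shows that the $g$ component feels the field $-k_0w(u\hat{\mathsf e}_3+\mathsf q)+O(w^2)$, as the first equation requires.

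We measure errors in the norm

$$
\|\delta\|^2=\int_{|v-v_0|>w^{3/4}}B\,\langle|\delta_v|^2\rangle\,dv+w^2\int|g|\,\langle|\delta_u|^2\rangle\,du .
$$

The omitted part of the background produces fields of size $O(w^{9/4})$. The other residuals are $O(w^3|v-v_0|^{-2})$ in the background and $O(w^2)$ in the $g$ component. The total residual thus has norm $O(w^{9/4})$.

Let $\delta=\mathsf S-\tilde{\mathsf S}$, and let $\delta\mathsf H_v$ be the field it generates. Apart from the residual, only $\delta_v\cdot(\delta\mathsf H_v\times\tilde{\mathsf S}_v)$ changes $\|\delta\|$. Its background–background part with $\tilde{\mathsf S}$ replaced by $\hat{\mathsf e}_3$ integrates to zero, by antisymmetry in $v,v'$. Every other part gains a factor $w$ from the Cauchy–Schwarz inequality, because $\int B|\tilde{\mathsf S}-\hat{\mathsf e}_3|^2dv$ and $w^2\int|g|\,du$ are $O(w^2)$. Hence

$$
\frac{d}{dt}\|\delta\|\le Cw\|\delta\|+Cw^{9/4}.\tag{9}
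$$

For matching initial data, $\|\delta\|=O(w^{5/4})$ when $|\tau|\le T$. So the $g$ component converges in mean square to the solution of Eq. (7), and $S_v^+=w\chi_vq^++o(w)$ in $L^2(B\,dv)$.

### C. Unstable modes, seeds, and results

Set $\alpha=0$ in class N. Both reduced systems have linear modes $S_u^+\propto e^{ikx}/(u-\zeta)$. Their time dependence is $e^{i(A-k\zeta)\tau}$ in class N and $e^{i\zeta\tau}$ in class W. With $\eta={\rm Im}\,\zeta$, the dispersion relation is

$$
k(\zeta)=\int\frac{g\,du}{\zeta-u}-\alpha\zeta,\qquad{\rm Im}\,k=-\eta D,\qquad D=\alpha+\int\frac{g\,du}{|\zeta-u|^2}.\tag{10}
$$

Let $\Gamma$ be the set $D=0$ in the upper half-plane $\mathbb H$. It is bounded. For $\zeta\in\Gamma$ the wave number is real, and $\zeta,\bar\zeta$ are the scaled phase velocities of a growing and decaying pair of modes.

Let $\Omega$ be the unbounded component of $\mathbb H\setminus\Gamma$. There $D>0$, and the maximum principle for ${\rm Im}\,k$ shows that $\Omega$ is simply connected. Let $p:\Omega\to\mathbb H$ be the conformal map with $p=\zeta+O(1/\zeta)$. Put $\Phi={\rm Im}\,p$ in $\Omega$ and $\Phi=0$ elsewhere. For real $u$ outside the closure of $\Gamma$, define

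$$
s(u)=\lim_{\eta\downarrow0}\frac{\Phi(u+i\eta)}\eta=\begin{cases}p'(u)&\text{if }u\in\partial\Omega,\\0&\text{otherwise}.\end{cases}\tag{11}
$$

This covers every point where $g$ is continuous and nonzero, since $\eta D\to\pi g(u)$ there.

Let $L$ be the period in $x$. The *box modes* are the points $\zeta_j\in\Gamma$ with $k_j=k(\zeta_j)\in2\pi\mathbb Z/L$. We list only those with ${\rm Im}\,\zeta_j$, $|k_j|$ and $|k'(\zeta_j)|$ at least $1/L$. Define

$$
\mathsf U(\zeta)=\int\frac{g\,\mathsf S_u\,du}{\zeta-u}-\alpha(\zeta\hat{\mathsf e}_3+\mathsf q).\tag{12}
$$

We use two kinds of seeds of size $\epsilon$, and write $\tilde O(\epsilon^a)$ for a quantity bounded by $\epsilon^a$ times a fixed power of $L$.

A *broadband seed* is any initial condition, smooth in $x$, with $|\mathsf S_u-\hat{\mathsf e}_3|\le\epsilon$ and $|\mathsf q|\le\epsilon$, that misses no box mode:

$$
|c_j^\pm|\ge\epsilon^{3/2},\qquad c_j^\pm=\big\langle e^{\mp ik_jx}U^\pm(\zeta_j)\big\rangle_{\tau=0}.\tag{13}
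$$

A *normal-mode seed* in class N has the form

$$
S_u^+=\sum_j\Big(\frac{a_j}{u-\zeta_j}+\frac{b_j}{u-\bar\zeta_j}\Big)e^{ik_jx}+\tilde O(\epsilon^2).\tag{14}
$$

Here $\epsilon$ is the largest of the $|a_j|,|b_j|$, and all of them exceed $\epsilon^{3/2}$. The higher-order term is fixed in Sec. IV B.

We average over a window of length $T$ in $\tau$. We take $w\to0$ first, then the upper limit of the error as $T\to\infty$, and finally

$$
L\to\infty\quad\text{with}\quad\ln L\ll\ln(1/\epsilon)\ll L .\tag{15}
$$

In this sense we prove the following.

**Result 1 (resting point).** In class N, for every broadband seed, $\int ug\,\overline{S_u^\parallel}\,du\to\int ug\,s\,du$.

**Result 2 (envelope of a weak crossing).** In class W, for every broadband seed, $\int|g|\,\big|\overline{S_u^\parallel}-s\big|\,du\to0$.

**Result 3 (envelope of a narrow ELN).** In class N, for Lebesgue-almost every normal-mode seed, the infinite-time average exists, and $\overline{S_u^\parallel}\to s(u)$ wherever Eq. (11) defines $s$.

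By Sec. II B, it suffices to prove these for Eqs. (6) and (7).

## III. Flavor Pendulum and Relaxation

The key idea is to follow an auxiliary spinor with complex velocity $\zeta$. Its mean growth rate is a harmonic function of $\zeta$, and each excited mode forces that function to vanish at two nearby points. In a large box these points screen like the wires of a Faraday cage [20]. In this section the seed is broadband.

### A. Conserved spectrum

Consider

$$
\partial_x\psi=-\tfrac i2\,\mathsf U\cdot\sigma\,\psi,\qquad\partial_\tau\psi=-\tfrac i2\,\mathsf V\cdot\sigma\,\psi,\qquad
\mathsf V=\begin{cases}\mathsf M-\zeta\mathsf U&\text{(N)},\\ \zeta\hat{\mathsf e}_3+\mathsf q&\text{(W)}.\end{cases}\tag{16}
$$

These equations are compatible if $\partial_\tau\mathsf U-\partial_x\mathsf V+\mathsf U\times\mathsf V=0$. In class N, Eq. (6) gives $\partial_\tau\mathsf U-\partial_x\mathsf V=\mathsf M\times\mathsf U$, which cancels the last term. In class W the whole expression equals $\mathsf M\times\hat{\mathsf e}_3-(\alpha\partial_\tau+\partial_x)\mathsf q$, which vanishes.

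Let $\mathcal T(\zeta;x,\tau)$ propagate $\psi$ once around the box. It has unit determinant, and compatibility makes

$$
R(\zeta)=({\rm tr}\,\mathcal T)^2-4=(\mathcal T_{11}-\mathcal T_{22})^2+4\mathcal T_{12}\mathcal T_{21}
$$

independent of $x$ and $\tau$. At fixed $L$, the matrix $\mathcal T$ is bounded for all time, locally uniformly in $\zeta\in\mathbb H$. In class W this uses lepton-number conservation,

$$
\langle M^\parallel\rangle-\tfrac\alpha2\langle|\mathsf q|^2\rangle=\text{const}.\tag{17}
$$

We evaluate $R$ at $x=\tau=0$. On compact subsets of $\mathbb H$, the Dyson series gives

$$
\|\mathcal T-e^{-ikL\sigma_3/2}\|\le C\epsilon L\,e^{L|{\rm Im}\,k|/2}.\tag{18}
$$

So $R$ can vanish only where $k$ is within $O(\epsilon)$ of $2\pi\mathbb Z/L$.

Near a box mode, $\mathcal T_{11}-\mathcal T_{22}=-2i\sin(kL/2)+\tilde O(\epsilon^2)$ has a simple zero at some $\tilde k_j$. For $|k-k_j|\le\epsilon^{3/4}$, the off-diagonal entries equal $-\frac i2Lc_j^\pm$, up to a common sign and errors $\tilde O(\epsilon^{7/4})$. By Eq. (13) and Rouché's theorem, $R$ has two simple zeros there, at

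$$
k=\tilde k_j\pm i\sqrt{c_j^+c_j^-}\,[1+o(1)].\tag{19}
$$

Their separation $r_j$ satisfies $Lr_j\to0$ and $\ln(1/r_j)=O(\ln(1/\epsilon))$.

The eigenvectors of $\mathcal T$ define two solutions $\psi_\pm$ of Eq. (16), which are exchanged around a simple zero of $R$. Away from the zeros, let $\psi_+$ be the one that starts close to $(1,0)^T$. Let $\mathsf n=\psi_+^\dagger\sigma\psi_+/|\psi_+|^2$ be its real unit Bloch vector. Then

$$
\partial_x\ln|\psi_+|^2={\rm Im}\,\mathsf U\cdot\mathsf n,\qquad\partial_\tau\ln|\psi_+|^2={\rm Im}\,\mathsf V\cdot\mathsf n.\tag{20}
$$

The box average of the first expression is fixed by the conserved eigenvalue. For fixed $\zeta\notin\Gamma$ it equals ${\rm Im}\,k+o(1)$, by Eq. (18) and $\det\mathcal T=1$. This gives a sum rule that holds *uniformly in time*:

$$
\Big\langle\alpha(1-n^\parallel)+\int\frac{g\,(1-\mathsf S_u\cdot\mathsf n)}{|\zeta-u|^2}\,du\Big\rangle=o(1).\tag{21}
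$$

### B. Time averages are harmonic

Fix $L$. Away from the zeros of $R$, choose $\psi_\pm$ locally holomorphic in $\zeta$. The functions

$$
h_\pm^T=\frac1T\big\langle\ln|\psi_\pm(x,T)|^2\big\rangle
$$

are subharmonic. By Eq. (20) they are bounded by $\sup|{\rm Im}\,\mathsf V|+O(1/T)$.

The determinant $\det(\psi_+,\psi_-)$ is constant. The ratio $|\psi_+||\psi_-|/|\det(\psi_+,\psi_-)|$ is the norm of a spectral projector of $\mathcal T$. It is at least one, and it is bounded because $\mathcal T$ is bounded and has fixed, distinct eigenvalues. Therefore $h_+^T+h_-^T=O(1/T)$.

Apply the sub-mean-value inequality to both functions. It follows that each differs from its smooth radial average by $O(1/T)$. Every sequence $T\to\infty$ thus has a subsequence along which they converge locally uniformly to harmonic functions $\pm h_L$, with

$$
h_L(\zeta)=\overline{{\rm Im}\,\mathsf V\cdot\mathsf n}.\tag{22}
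$$

These form one harmonic function on the Riemann surface of $\sqrt R$, odd under exchange of sheets. Being locally bounded, it is also harmonic at the branch points. Our final limits will not depend on the subsequence, so they also control the upper limits in Results 1 and 2.

### C. Screening by the unstable modes

As $L\to\infty$, a subsequence of the $h_L$ converges to a harmonic function $h$ on $\mathbb H\setminus\Gamma$. We now show that

$$
h\to0\quad\text{at every point of }\Gamma\text{ where }k\,k'\ne0.\tag{23}
$$

Use $k$ as a coordinate on a small fixed disc $\Delta$ centered at such a point. Then $\Gamma$ is the real diameter, and the box modes are spaced by $2\pi/L$. Join each pair of zeros by a straight slit with midpoint $k_j^*$.

First, $h_L$ is small on the slits. The substitution $k=k_j^*+\frac14r_je^{i\theta_j}(\lambda+\lambda^{-1})$, with $\theta_j$ the direction of the slit, unfolds the two sheets into the annulus $\Lambda_j^{-1}<|\lambda|<\Lambda_j$. We take $\Lambda_j=4/(Lr_j)$, so that its edge lies at distance about $1/L$ from $k_j^*$. Our function is odd under $\lambda\to1/\lambda$, so its mean on $|\lambda|=1$ vanishes. Since it is bounded and harmonic, its $n$th Fourier coefficient there is $O(\Lambda_j^{-|n|})$. Thus $h_L=O(Lr_j)$ on the slit.

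The maximum principle now gives $|h_L|\le C\omega+o(1)$. Here $\omega$ is harmonic in the slit disc, equals one on $\partial\Delta$, and vanishes on the slits.

Let $2\pi Q_j\ge0$ be the flux of $\nabla\omega$ out of slit $j$. Jensen's formula for the subharmonic function $0\le\omega\le1$ gives $\sum Q_j\le1/\ln2$, summed over the slits in the disc of half the radius. The mean of $\omega$ on $|\lambda|=\Lambda_j$ is $Q_j\ln\Lambda_j$. Harnack's inequality then bounds $\omega$ by $CQ_j\ln\Lambda_j$ on the segments ${\rm Im}\,k=\pm1/L$, $|{\rm Re}\,k-k_j|\le\pi/L$. Summing within the smaller disc,

$$
\int_{{\rm Im}\,k=\pm1/L}\omega\;d\,{\rm Re}\,k\le\frac{C\ln(1/\epsilon)}{L}\to0 .\tag{24}
$$

Poisson's formula on either side of these lines gives $|h|\le C|{\rm Im}\,k|$ near the center. This proves Eq. (23). The excluded points of $\Gamma$ are countable, and do not affect uniqueness for bounded solutions of a Dirichlet problem.

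### D. Resting point

We now prove Result 1. In class N,

$$
h_L=\eta\int\frac{ug\;\overline{\mathsf S_u\cdot\mathsf n}}{|\zeta-u|^2}\,du .\tag{25}
$$

This is bounded and decays at infinity. Replacing the factor $u$ by ${\rm Re}\,\zeta$ changes it by $O(\eta\ln(1/\eta))$ near the real axis. Equation (21) then shows that $h$ has the boundary value $\pi ug(u)$ wherever $g$ is continuous.

On $\Gamma$ the boundary value is zero. Poisson's formula in the $p$ plane gives, in $\Omega$,

$$
h(\zeta)=\int_{\mathbb R\cap\partial\Omega}\frac{{\rm Im}\,p(\zeta)}{|p(\zeta)-p(u)|^2}\,ug\,p'(u)\,du,\qquad\lim_{y\to\infty}y\,h(iy)=\int ug\,s\,du .\tag{26}
$$

At fixed $L$ and large $\zeta$, we have $\mathcal T=1-iL\langle\mathsf M\rangle\cdot\sigma/(2\zeta)+O(\zeta^{-2})$ for all time. The vector $\langle\mathsf M\rangle=A\hat{\mathsf e}_3+O(\epsilon)$ is conserved, so $\mathsf n\to\hat{\mathsf e}_3+O(\epsilon)$. Hence

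$$
\lim_{y\to\infty}y\,h_L(iy)=\int ug\,\overline{S_u^\parallel}\,du+O(\epsilon).
$$

It remains to exchange the limits in $y$ and $L$. Use $k\simeq A/\zeta$ as a coordinate on a fixed half-disc about $\zeta=\infty$. There Eq. (18) holds with an extra factor $|k|$. So $h_L$ is harmonic outside discs of radius $\sqrt\epsilon$ about the *nonzero* points of $2\pi\mathbb Z/L$, and $|h_L|\le C|{\rm Im}\,k|$.

By the maximum principle, $h_L$ differs by $O(\sqrt\epsilon)$ from the harmonic function on the whole half-disc that has the same values on the arc and vanishes on the diameter. Their normal derivatives at $k=0$ differ by $O(L\sqrt\epsilon)\to0$. The comparison function converges to $h$ together with this derivative, which proves Result 1.

For $v_0=0$, the resting point of the pendulum is therefore, to leading order in $w$,

$$
m_f\equiv\int vG_v\,\overline{S_v^\parallel}\,dv=w\int ug(u)\,s(u)\,du .\tag{27}
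$$

When $\int ug\,du\ne0$, the truncated-multipole formula of BD22 gives $m_f=O(w^2)$, and so misses this term.

## IV. Flavor Depolarization

### A. Extent of depolarization for weak crossings

In class W, $h_L=\eta\,\overline{n^\parallel}$. The limit $h$ vanishes on the real axis, and on $\Gamma$ by Eq. (23). Equation (21) gives $\eta-h=O(1/|\zeta|)$ at infinity. So $h-\Phi$ is bounded and harmonic, with zero boundary values, in each component of $\mathbb H\setminus\Gamma$. Thus $h=\Phi$, which means

$$
\overline{n^\parallel}(\zeta)\to\Phi(\zeta)/\eta .\tag{28}
$$

The sum rule also locks the physical Bloch vectors to $\mathsf n$. Take $\zeta=u_0+i\eta$, with $g$ continuous and nonzero near $u_0$. In Eq. (21), the contributions from a fixed neighborhood of $u_0$ all have one sign. All other contributions are bounded independently of $\eta$. Since $1-\mathsf S_u\cdot\mathsf n=\frac12|\mathsf S_u-\mathsf n|^2$, for large $L$ and at all times

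$$
\frac1{2\eta}\int_{|u-u_0|<\eta}\big\langle|\mathsf S_u-\mathsf n(\zeta)|^2\big\rangle\,du\le C\eta .\tag{29}
$$

On this window, the mean distance between $\overline{S_u^\parallel}$ and $\Phi(\zeta)/\eta$ is therefore $O(\sqrt\eta)+o(1)$.

Cover a compact set of such points $u_0$ by finitely many windows with bounded overlap. Take the limits in $T$ and $L$, and then let $\eta\to0$. The convergence in Eq. (11) is locally uniform, by Schwarz reflection. Such compact sets exhaust the measure $|g|\,du$, which proves Result 2.

Equation (17) now gives $\frac\alpha2\overline{|\mathsf q|^2}\to\int g(s-1)\,du$. The depolarization of the background follows from Sec. II B. To leading order in $L^1(B\,dv)$,

$$
f_v^{\rm D}=\frac{w^2\chi_v^2}{2\alpha}\int g\,(s-1)\,du .\tag{30}
$$

### B. Extent of depolarization for narrow ELNs

In class N, the growth rate (25) does not isolate $n^\parallel$. We will show that the time average is also invariant under an auxiliary flow that has the form of class W.

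*Exact solutions.* Let $J$ be the number of box modes. Take a real vector polynomial $\mathsf W(\zeta)=\zeta^{2J}\hat{\mathsf e}_3+\dots$, and in this subsection put $R=\mathsf W\cdot\mathsf W$. Assume that $R$ has no real zeros. Define vector fields on these polynomials by

$$
X_u\mathsf W(\zeta)=\frac{\mathsf W(u)\times\mathsf W(\zeta)}{\zeta-u}.\tag{31}
$$

They preserve $R$, whose level sets are compact. They commute, by the Jacobi identity and

$$
\frac1{u'-u}\Big(\frac1{\zeta-u'}-\frac1{\zeta-u}\Big)=\frac1{(\zeta-u)(\zeta-u')}.
$$

Since $X_u$ is a polynomial in $u$ of degree below $2J$, every real linear functional on such polynomials defines a flow. Choose

$$
\partial_x=\int\frac{g\,X_u\,du}{\sqrt{R(u)}},\qquad\partial_\tau=-\int\frac{ug\,X_u\,du}{\sqrt{R(u)}},\qquad\mathsf S_u=\frac{\mathsf W(u)}{\sqrt{R(u)}}.\tag{32}
$$

Then $(\partial_\tau+\zeta\partial_x)\mathsf W=\mathsf M\times\mathsf W$. Setting $\zeta=u$ shows that $\mathsf S_u$ solves Eq. (6).

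At large $u$, write $\mathsf W/\sqrt R=\hat{\mathsf e}_3+\mathsf q/u+\dots$. The $u^{-2}$ coefficient of $-X_u/\sqrt{R(u)}$ is the auxiliary flow,

$$
Y\mathsf W=(\zeta\hat{\mathsf e}_3+\mathsf q)\times\mathsf W .\tag{33}
$$

*Periodic flows.* Let $\mathcal C$ be a conjugation-symmetric loop, or a conjugate pair of disjoint loops, on which $\sqrt R$ has a conjugation-symmetric branch. The real functional

$$
\mathcal C(P)=\frac i{2\pi}\oint_{\mathcal C}\frac{P(u)\,du}{\sqrt{R(u)}}
$$

generates a flow of period $2\pi$, as follows.

The flow rotates $\mathsf W(\zeta)$ about a Cauchy integral whose jump across $\mathcal C$ is $\pm\mathsf W/\sqrt R$. Let $\Psi_{\rm in}$ and $\Psi_{\rm out}$ be the corresponding spinor propagators, holomorphic inside and outside $\mathcal C$. Both conjugate the initial $\mathsf W_0\cdot\sigma$ to its current value. Differentiating $\Psi_{\rm in}^{-1}\Psi_{\rm out}$ in the flow parameter $\theta$ therefore gives

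$$
\Psi_{\rm in}^{-1}\Psi_{\rm out}=\exp\big[\mp i\theta\,\mathsf W_0\cdot\sigma/(2\sqrt R)\big]\quad\text{on }\mathcal C .
$$

At $\theta=2\pi$ this is $-1$. So $\Psi_{\rm out}$ extends to an entire function that tends to $1$ at infinity, and hence equals $1$.

*Construction of the seeds.* Put

$$
W^\parallel=\prod_j(\zeta-\xi_j)(\zeta-\bar\xi_j),\qquad\frac{W^+}{W^\parallel}=\sum_j\Big(\frac{a_j}{\zeta-\xi_j}+\frac{b_j}{\zeta-\bar\xi_j}\Big),\tag{34}
$$

with $\xi_j$ near $\zeta_j$. Near the box modes $|k'|\le CL^2$ and $|k''|\le CL^3$. Together with $|k'(\zeta_j)|\ge1/L$, this shows that they are at least $cL^{-4}$ apart, and that $J=O(L^8)$.

Let $\mathcal A_j$ be a pair of circles about $\zeta_j$ and $\bar\zeta_j$, of radius $cL^{-4}/4$. On these circles and on the real axis, $\sqrt R=W^\parallel[1+\tilde O(\epsilon^2)]$.

The solution has period $L$ if the functional defining $\partial_x$ equals $\sum_jk_j\mathcal A_j$. Test this condition on the basis formed by $W^\parallel(u)/(\xi_j-u)$ and their conjugates. It becomes

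$$
k(\xi_j)=k_j+\tilde O(\epsilon^2),
$$

where the derivatives of the error with respect to $\xi$ obey the same bound. Under Eq. (15), the contraction principle gives a solution $\xi_j=\zeta_j+\tilde O(\epsilon^2)$, real-analytic in $(a,b)$.

Taking residues in $\partial_x\mathsf W=\mathsf U\times\mathsf W$ gives $\partial_x\xi_j=\tilde O(\epsilon^2)$ and $\partial_x(a_j,b_j)=ik_j(a_j,b_j)+\tilde O(\epsilon^2)$. Integration across the box yields Eq. (14), and defines its higher-order term.

For $|\zeta-\xi_j|\le\epsilon^{3/4}$, the equation $R=0$ reads $(\zeta-\xi_j)^2+a_j\bar b_j[1+o(1)]=0$. The zeros of $R$ are thus

$$
E_j^\pm=\xi_j\pm i\sqrt{a_j\bar b_j}\,[1+o(1)]\tag{35}
$$

and their conjugates. Their separations $r_j$ obey the bounds stated after Eq. (19).

*Ergodicity.* Let $\mathcal B_j$ be a thin loop around a symmetric arc that joins $E_j^+$ to its conjugate and avoids the slits. For a real polynomial $P$ of degree below $2J$, let $d_j$ be the residue of $P/W^\parallel$ at $\xi_j$. The $d_j$ are coordinates for $P$.

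Let the seed tend to zero at fixed $L$ and fixed phases. The residue theorem, and the logarithmic divergence at the ends of the arc, give

$$
\mathcal A_j(P)\to-2\,{\rm Re}\,d_j,\qquad\frac{\mathcal B_j(P)}{\ln(1/r_j)}\to\pm\frac2\pi\,{\rm Im}\,d_j .\tag{36}
$$

The allowed set of $(a,b)$ is open and connected, and the functionals are real-analytic on its universal cover. By Eq. (36), they form a basis for almost every seed. Their flows then define a $2J$-torus action whose generators span all the $X_u$, and in particular $Y$.

Expand the functional defining $\partial_\tau$ as $\sum_j(\nu_j\mathcal A_j+\rho_j\mathcal B_j)$. In the same limit it tends to $\sum_j2\,{\rm Re}[d_j(k_j\zeta_j-A)]$, so

$$
\rho_j\ln(1/r_j)\to\mp\pi k_j\,{\rm Im}\,\zeta_j\ne0 .\tag{37}
$$

Suppose that an integer relation $\sum_j(l_j\nu_j+l'_j\rho_j)=0$ holds on a set of positive measure. By analyticity it holds identically.

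Advance the phase of $a_j$ by $4\pi$. The seed returns to itself, while $E_j^\pm$ circle each other once. The arc acquires one turn around the pair, so $\mathcal B_j\to\mathcal B_j\pm2\mathcal A_j$ and $\nu_j\to\nu_j\mp2\rho_j$. All other frequencies are unchanged, so Eq. (37) forces $l_j=0$.

Next take $|a_j|=|b_j|=\delta^{\kappa_j}$, with $1<\kappa_j<3/2$ and $\delta\to0$. Equation (37) gives $\sum_j\pm l_j'k_j\,{\rm Im}\,\zeta_j/\kappa_j=0$ for all such $\kappa_j$. Hence $l'_j=0$ as well.

There are countably many integer relations, so the frequencies are rationally independent for almost every seed. By Weyl's equidistribution theorem, the time average exists and equals the torus average. It is therefore invariant under $Y$.

*The average.* Repeat Sec. III B with $\mathsf W\cdot\sigma$ in place of $\mathcal T$, the flow $Y$ in place of time, and the torus average in place of the box average. The argument applies because $\mathsf W$ is bounded, holomorphic in $\zeta$, and evolves by conjugation.

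Let $\mathsf n$ be the Bloch vector for the eigenvalue $\sqrt R\sim\zeta^{2J}$. Invariance under $Y$ identifies the mean growth rate as $h_L=\eta\,\overline{n^\parallel}$. This function is thus harmonic and odd under exchange of sheets. By Eq. (35), Sec. III C applies to it.

At fixed $L$, $1-n^\parallel=O(|\zeta|^{-2})$, so $\eta-h_L$ vanishes at infinity. The maximum principle bounds it by twice the height of the highest slit, uniformly in $L$. As in Sec. IV A, it follows that $h_L\to\Phi$.

On the real axis $\mathsf n=\mathsf S_u$ exactly, so $\overline{S_u^\parallel}=\partial_\eta h_L(u)$. Away from the closure of $\Gamma$, Schwarz reflection gives convergence of these derivatives to $s(u)$. This proves Result 3.

A lower bound on the seed, as in Eq. (15), is needed. If $\epsilon\to0$ at fixed $L$, the slits shrink to removable points and $h_L\to\eta$. The time average then shows no depolarization.

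### C. Range of depolarized modes

The maximum principle gives $0\le\Phi\le\eta$, so $0\le s\le1$. Where $g$ is continuous and negative, $D<0$ just above the axis. Such a point cannot border $\Omega$, and therefore

$$
f^{\rm D}=\tfrac12\quad\text{wherever }g<0 .\tag{38}
$$

Every minority mode is fully depolarized, and the averaged profile $gs$ has no crossing, however many $g$ had. Full mixing of the minority side is an input in BD22, ZN23 and X23, and follows from the quasi-linear approximation in FR26. Here it is a consequence of Results 2 and 3.

The converse fails: majority modes that lie under $\Gamma$ are also fully depolarized. An example is given below.

## V. Prescriptions

### A. Closed form for the box ELN

Consider class N with the box profile of BD22: $g=1$ on $(0,1)$ and $g=A-1$ on $(-1,0)$, where $0<A<1$. Equation (10) gives

$$
e^{k}=\frac{F}{\zeta-1},\qquad F=\zeta^{2-A}(1+\zeta)^{A-1},\qquad k'=-\frac{2-A+A\zeta}{\zeta(\zeta^2-1)} .
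$$

In $\Omega$ we have $-\pi<{\rm Im}\,k<0$. Off the support, $D=-k'$ on the real axis, so the real part of $\partial\Omega$ lies in $(-\infty,1-2/A]\cup[0,\infty)$. Hence $e^k$ is real or infinite on $\partial\Omega$.

Moreover, $e^k\ne1$ at every finite boundary point. On $\Gamma$ and on $(1,\infty)$ this follows from $\zeta k=A+\int ug\,du/(\zeta-u)$ with $ug\ge0$. On $[0,1)$ we have $e^k\le0$. On $(-\infty,1-2/A]$, $k$ decreases from zero.

So ${\rm Im}[A/(e^k-1)]$ solves the same Dirichlet problem as $\Phi$, and $p=A/(e^k-1)$ up to a real constant. Differentiating,

$$
f^{\rm D}(u)=\begin{cases}\dfrac12,&-1<u<0,\\[2ex]\dfrac12-\dfrac{A\,(2-A+Au)\,F(u)}{2u(1+u)\,[1-u+F(u)]^2},&0<u<1.\end{cases}\tag{39}
$$

Lepton number is conserved, since $\int_0^1s\,du=p(1)-p(0)=A$. Integrating Eq. (27) by parts gives the resting point,

$$
m_f=wA\int_0^1\frac{(1-u)\,du}{1-u+F(u)} .\tag{40}
$$

For small $A$ these reduce to $s\simeq2Au$ and $m_f\simeq2wA/3$.

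The earlier recipes, read in the scaled variable $u$, compare as follows.

| Profile | $s(u)$ as $u\downarrow0$ | $\int_0^1s\,du$ |
|---|---|---|
| BD22, linear | $A/2$ | $7A/8$ |
| ZN23, step | $A$ | $A$ |
| X23, four continuous forms | $\propto u$ or $u^2$ | $A$ |
| Eq. (39) | $A(2-A)\,u^{1-A}$ | $A$ |

The exact envelope is continuous at the crossing, as X23 proposed. Its onset exponent depends on the asymmetry, which none of these recipes allows for.

This example also shows how majority modes are screened. Add a weak positive lobe on a closed subinterval of $(1-2/A,-1)$. Without the lobe, $D<0$ on a small arc enclosing that subinterval, endpoints included. This remains true if the lobe is weak enough. The lobe is then cut off from $\Omega$ and has $s=0$. A recipe based only on the sign of the ELN would leave it polarized.

### B. Sub-grid recipe

The function $\eta-\Phi$ is the half-plane Green potential of a positive measure $\mu$ on $\Gamma_0=\partial\Omega\cap\mathbb H$. For a general profile, one traces the outer curve $D=0$ and solves the linear equation

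$$
\int_{\Gamma_0}\ln\left|\frac{\zeta-\bar\zeta'}{\zeta-\zeta'}\right|d\mu(\zeta')={\rm Im}\,\zeta,\qquad\zeta\in\Gamma_0 .\tag{41}
$$

This is the equation known for soliton condensates [19]. Its normal derivative on the real axis gives

$$
f^{\rm D}(u)=\int_{\Gamma_0}\frac{{\rm Im}\,\zeta'}{|u-\zeta'|^2}\,d\mu(\zeta').\tag{42}
$$

The recipe needs no time evolution and has no fitted parameter.

With $\alpha=0$, it can also be evaluated for a broad ELN by setting $g=G$. It still gives $0\le f^{\rm D}\le1/2$ and removes all crossings. It also conserves lepton number, since Poisson's formula (26) applied to $-{\rm Im}\,k$ gives $\int gs\,du=A$. That use is an extrapolation, and we have neither proved nor tested its accuracy.

## VI. Summary and Outlook

We have computed the averaged outcome of inhomogeneous fast oscillations for narrow ELNs and for weak, narrow crossings. For the seeds and limits of Sec. II C, we find:

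1. The equations reduce, with controlled errors, to the integrable systems (6) and (7).
2. The averaged polarization is the derivative of a conformal map, Eq. (11). It is fixed by the linear dispersion relation of the initial state and does not depend on the details of the seed.
3. All minority modes are fully depolarized, for any number of crossings. So are the majority modes under the unstable curve.
4. The pendulum of a narrow ELN has the resting point (27). A broad background absorbs the lepton number of a weak crossing according to Eq. (30).
5. The box ELN has the closed-form solution (39) and (40).

These are statements about time averages, for two flavors in an axisymmetric periodic box. Because $w\to0$ is taken first, they do not exclude a slower drift at finite $w$. In class W only one branch of background waves is seeded. In class N the resting point holds for all broadband seeds, while the full envelope is proved for almost all normal-mode seeds.

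The main open case is a broad ELN with a deep crossing. There X23 report slight overconversion, $f^{\rm D}>1/2$, which Eq. (11) cannot produce. Computing the first correction in $w$ would show whether the breaking of integrability accounts for it.
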